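\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Multiplicity for the Minkowski curvature equation]{A smooth approach to multiplicity for the Minkowski mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the two theorems of Boscaggin and Ziegele on pairs of solutions of
\[
-\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu h(x,u),
\]
with $h$ odd in $u$, under Dirichlet conditions on a bounded $C^2$ domain or Neumann conditions on a convex one. We replace the operator by a uniformly elliptic one, and show by an elementary two-point maximum principle that solutions never reach the range where the two operators differ. The solutions are then counted by the Borsuk--Ulam theorem and the usual deformation lemma. Neither nonsmooth critical point theory nor the regularity theory of spacelike graphs is needed.
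\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the number of solutions of
\begin{equation}\label{eq:problem}
\begin{cases}
-\operatorname{div}\left(\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu h(x,u)&\text{in }\Omega,\\[6pt]
\mathcal Bu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\lambda,\mu\ge0$ and $\mathcal Bu$ is either $\mathcal Du=u$ or $\mathcal Nu=\partial_\nu u$. Our standing assumptions are:
\begin{itemize}
\item[$(H_{\mathcal B})$] the domain $\Omega\subset\R^N$ is bounded and of class $C^2$, and it is convex when $\mathcal B=\mathcal N$;
\item[$(h_1)$] $h:\Omega\times\R\to\R$ is a Carath\'eodory function, and $\sup_{|s|\le\varrho}|h(\cdot,s)|\in L^\infty(\Omega)$ for each $\varrho>0$;
\item[$(h_2)$] for a.e.\ $x$, the function $h(x,\cdot)$ is odd, and positive on $(0,\infty)$.
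\end{itemize}
Put $X=H^1_0(\Omega)$ if $\mathcal B=\mathcal D$, and $X=H^1(\Omega)$ if $\mathcal B=\mathcal N$. A \emph{solution} is a function $u\in X$ which is strictly spacelike, that is, $\|\nabla u\|_\infty<1$, and satisfies the equation weakly against all test functions in $X$. Its \emph{energy} is
\[
I(u)=\int_\Omega\Big(1-\sqrt{1-|\nabla u|^2}-\frac\lambda2u^2-\mu H(x,u)\Big)dx,
\qquad H(x,s)=\int_0^sh(x,t)\,dt.
\]
The solutions found below lie in $C^1(\overline\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, so the equation holds almost everywhere and the boundary condition holds pointwise.

Let $\lambda_1^{\mathcal B}\le\lambda_2^{\mathcal B}\le\cdots$ be the \emph{positive} eigenvalues of $-\Delta$ with boundary operator $\mathcal B$, repeated according to multiplicity, and let $\lambda_0^{\mathcal B}=0$. For $\mathcal B=\mathcal D$ and $\mu=0$, Mih\u ailescu \cite{Mi21} found a pair $\pm u$ of nontrivial solutions when $\lambda>\lambda_1^{\mathcal D}$, and Jebelean and \c Serban \cite{JS} found $k$ pairs when $\lambda>2\lambda_k^{\mathcal D}$. Boscaggin and Ziegele then established the following two results \cite[Theorems 1.1 and 1.5]{BZ}, both of which we reprove in full.

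\begin{theorem}\label{th-spectral}
Let $(H_{\mathcal B})$, $(h_1)$ and $(h_2)$ hold, let $\mu\ge0$, and let $\lambda>\lambda_k^{\mathcal B}$ with $k\ge1$. Then \eqref{eq:problem} has at least $k$ pairs of solutions of negative energy. For $\mathcal B=\mathcal N$ they all change sign. For $\mathcal B=\mathcal D$ at least one pair has constant sign.
\end{theorem}

The second result needs one more assumption:
\begin{itemize}
\item[$(h_3)$] $H(x,s)=o(s^2)$ as $s\to0$, uniformly for a.e.\ $x\in\Omega$.
\end{itemize}

\begin{theorem}\label{th-mularge}
Let $(H_{\mathcal B})$ and $(h_1)$--$(h_3)$ hold, let $\lambda_k^{\mathcal B}\le\lambda<\lambda_{k+1}^{\mathcal B}$ with $k\ge0$, and let $j\ge\max\{1,k\}$ be an integer. There is $\mu_j^\star>0$, independent of $\lambda$, such that for $\mu>\mu_j^\star$ problem \eqref{eq:problem} has at least $2j-k$ pairs of nontrivial solutions: $j$ of negative energy and $j-k$ of positive energy. For $\mathcal B=\mathcal N$ they all change sign. For $\mathcal B=\mathcal D$ at least one pair of negative energy has constant sign.
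\end{theorem}

The proof in \cite{BZ}, the only one we know of, treats $I$ as a nonsmooth functional on $W^{1,\infty}(\Omega)$, and this calls for two substantial theories. Critical points come from the minmax theorems of Arcoya, Bereanu and Torres \cite{ABT}, which extend those of Szulkin \cite{Sz86} to a compactness condition involving two norms. These critical points only satisfy a variational inequality. That they are solutions follows from the regularity theorems of Bartnik and Simon \cite{BaSi82} for $\mathcal B=\mathcal D$ and of Maniscalco \cite{Ma26} for $\mathcal B=\mathcal N$. Those theorems combine a gradient estimate for smooth data, the exclusion of light segments, and a monotonicity formula.

We dispense with both theories. We continue the function $t/\sqrt{1-t^2}$ along its tangent line beyond a point $\tau<1$, obtaining a function $\varphi$ and a uniformly elliptic operator $Q$. The main step, Proposition \ref{prop-gradient}, says that under either boundary condition
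\[
\|Qu\|_\infty<M\quad\Longrightarrow\quad\varphi(|\nabla u|)\le C_\Omega M,
\]
with an explicit constant that \emph{does not depend on $\tau$}. It is proved by the first and second derivative tests at a maximum point. Since $\varphi(\tau)\to\infty$ as $\tau\to1$, a suitable choice of $\tau$ forces $|\nabla u|\le\tau$. What remains is an even $C^1$ functional on the Hilbert space $X$ satisfying the ordinary Palais--Smale condition. Apart from basic facts on Sobolev spaces, we quote only the Borsuk--Ulam theorem, the deformation lemma, and qualitative properties of uniformly elliptic equations.

The ingredients have the following origins. The operator was truncated by Coelho, Corsato, Obersnel and Omari \cite{CCOO} in dimension one, and by Coelho, Corsato and Rivetti \cite{CCR} for radial solutions; in both cases the problem is an ordinary differential equation. Gradient bounds by doubling the variables go back to Kruzhkov \cite{Kr67}; see also Ishii and Lions \cite{IL}. Our argument is a stationary version of that of Andrews and Clutterbuck \cite{AC}, who treat parabolic equations, including Neumann problems on convex domains. A perturbation like ours for excluding boundary maxima appears in \cite{LW}. From \cite{BZ} we keep the cut-off of $h$ at the diameter of $\Omega$, the choice of spectral subspaces and the estimates on them, the use of constant test functions, and the arguments on the sign of solutions.

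Section \ref{sec-prelim} contains the counting lemma, the gradient estimate and the smooth functional. Theorems \ref{th-spectral} and \ref{th-mularge} are deduced in Sections \ref{sec-3} and \ref{sec-4}.

\section{Preliminaries}\label{sec-prelim}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $X$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\subsection{Abstract setting}

Let $J\in C^1(X,\R)$ be even, with $J(0)=0$. Assume the Palais--Smale condition: every sequence along which $J$ is bounded and $J'\to0$ has a convergent subsequence. Let $K_c$ be the set of critical points at level $c$. We use two classical facts.

\smallskip\noindent
\emph{Borsuk--Ulam theorem} \cite[\S4]{De85}. If $O$ is a bounded symmetric open neighborhood of $0$ in $\R^m$ and $n<m$, then every odd continuous map $\partial O\to\R^n$ has a zero.

\smallskip\noindent
\emph{Deformation lemma} \cite[Theorem A.4]{Ra86}. Let $c\ne0$ and let $U\supset K_c$ be open, where $U=\emptyset$ is allowed if $K_c=\emptyset$. There are $\eps>0$ and an odd continuous map $\sigma:X\to X$ such that $\sigma(u)=u$ if $|J(u)-c|>|c|$, and $J(\sigma(u))\le c-\eps$ if $J(u)\le c+\eps$ and $u\notin U$.

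\smallskip
The next lemma is a version of the theorems of Clark \cite{Cl72} and of Ambrosetti and Rabinowitz \cite{AR}. One argument gives both parts.

\begin{lemma}\label{lem-count}
Let $E,Z\subset X$ be closed subspaces with $\operatorname{codim}Z=\ell<m=\dim E<\infty$. Suppose that $J<0$ on the sphere $S=\{u\in E:\|u\|=r\}$, for some $r>0$.
\begin{itemize}
\item[(a)] If $\inf_ZJ>-\infty$, then $J$ has at least $m-\ell$ pairs of critical points at negative levels.
\item[(b)] If $\inf\{J(u):u\in Z,\ \|u\|=\rho\}>0$ for some $\rho\in(0,r)$, then $J$ has at least $m-\ell$ pairs of critical points at positive levels.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=S$ in case (a), and $D=\{u\in E:\|u\|\le r\}$ in case (b). For $0\le i<m-\ell$, let $\Gamma_i$ be the set of pairs of odd continuous maps $\eta:D\to X$, $\theta:D\to\R^i$, where in case (b) we require $\eta=\mathrm{id}$ on $S$. Set
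\[
c_i=\inf_{(\eta,\theta)\in\Gamma_i}\ \sup_{\theta(u)=0}J(\eta(u)).
\]
The pair $(\mathrm{id},0)$ shows that $c_i\le\max_DJ$.

Take a continuous linear map $P:X\to\R^\ell$ with kernel $Z$. For $(\eta,\theta)\in\Gamma_i$, the odd map $(\theta,P\eta)$ has values in a space of dimension $i+\ell<m$. In case (a) it vanishes somewhere on $S$, so $\inf_ZJ\le c_i<0$. In case (b) it vanishes somewhere on the boundary in $E$ of
\[
O=\{u\in E:\|u\|<r,\ \|\eta(u)\|<\rho\}.
\]
This boundary misses $S$, where $\|\eta\|=r>\rho$. Hence $\|\eta\|=\rho$ on $\partial O$, and $0<c_i<\infty$.

Now apply the deformation lemma with $c=c_i$, and pick $(\eta,\theta)\in\Gamma_i$ with $J\circ\eta\le c_i+\eps$ on $\theta^{-1}(0)$. The pair $(\sigma\circ\eta,\theta)$ belongs to $\Gamma_i$, because $\sigma$ fixes $S$ in case (b). If $K_{c_i}$ were empty, the choice $U=\emptyset$ would give $c_i\le c_i-\eps$. So each $c_i$ is a critical value.

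If some $K_{c_i}$ is infinite, we are done. Otherwise, for $i+1<m-\ell$, choose $w\in X$ orthogonal to no point of the finite set $K_{c_i}\subset X\setminus\{0\}$, and take $U=\{u:\langle w,u\rangle\ne0\}$. Then the pair $\big(\sigma\circ\eta,(\theta,\langle w,\eta\rangle)\big)\in\Gamma_{i+1}$ gives $c_{i+1}\le c_i-\eps$. Thus the $m-\ell$ critical values are distinct.
\end{proof}

\subsection{A gradient estimate}

For $\tau\in[\frac12,1)$ define
\[
\varphi(t)=\int_0^t\big(1-\min\{s,\tau\}^2\big)^{-3/2}ds\quad(t\ge0),
\qquad
F(p)=\int_0^{|p|}\varphi(t)\,dt\quad(p\in\R^N).
\]
Thus $\varphi(t)=t/\sqrt{1-t^2}$ for $t\le\tau$, and $F(p)=1-\sqrt{1-|p|^2}$ for $|p|\le\tau$. The Hessian $A=D^2F$ is locally Lipschitz. For $p\neq0$, the matrix $A(p)$ has the eigenvalue $\varphi'(|p|)$ in the direction of $p$ and the eigenvalue $\varphi(|p|)/|p|$ on $p^\perp$. Both lie between $1$ and $(1-\tau^2)^{-3/2}$. In particular,
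\begin{equation}\label{eq:convex}
F(p)\ge\tfrac12|p|^2,\qquad (DF(p)-DF(q))\cdot(p-q)\ge|p-q|^2,
\end{equation}
and the operator $Qu=\operatorname{div}DF(\nabla u)=\operatorname{tr}(A(\nabla u)D^2u)$ is uniformly elliptic. For $f\in L^\infty(\Omega)$, we consider weak solutions $u\in X$ of $-Qu=f$:
\begin{equation}\label{eq:weak}
\int_\Omega DF(\nabla u)\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\text{for all }v\in X.
\end{equation}
The standard theory of uniformly elliptic equations gives:
\begin{itemize}
\item[(R)] Every solution of \eqref{eq:weak} belongs to $C^1(\overline\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$ and satisfies $\mathcal Bu=0$ pointwise. If $f$ is smooth, then also $u\in C^2(\Omega)$.
\end{itemize}
Indeed, $DF(\nabla u)=a(x)\nabla u$ with $a$ between two positive constants, so $u$ is bounded by the linear theory (\cite[Theorem 8.15]{GT}, \cite{Ni11}). Bounded solutions lie in $C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$ \cite[Theorems 1 and 2]{Li88}. The interior statements follow from difference quotients and Schauder theory \cite[Theorem 9.19]{GT}. The bounds in these results depend on $\tau$, and we use none of them.

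Let $d=\operatorname{diam}\Omega$. As $\Omega$ is of class $C^2$, there is $R>0$ such that every boundary point is touched from outside by a ball of radius $R$. Put $C_\Omega=R\exp(Nd/R)$.

\begin{proposition}\label{prop-gradient}
If $u\in X$ solves \eqref{eq:weak} and $\|f\|_\infty<M$, then $\varphi(\|\nabla u\|_\infty)\le C_\Omega M$.
\end{proposition}

\begin{proof}
It is enough to treat smooth $f$. To see this, let $f_n$ be mollifications of $f$, extended by zero. If $\mathcal B=\mathcal N$, then $\int_\Omega f=0$, and we subtract from $f_n$ its mean. Then $f_n\to f$ in $L^2$, and $\|f_n\|_\infty<M$ for large $n$. Minimizing the convex functional $\int_\Omega(F(\nabla v)-f_nv)$ gives a solution $u_n$ with datum $f_n$. By \eqref{eq:convex} and Poincar\'e's inequality, $\|\nabla u_n-\nabla u\|_2\le C\|f_n-f\|_2$, so the estimate passes from $u_n$ to $u$.

We may thus assume $u\in C^1(\overline\Omega)\cap C^2(\Omega)$. For $0\le t\le d$ let
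\[
\psi(t)=MR\exp\frac{N(d-t)}R,\qquad\omega(t)=\int_0^t\varphi^{-1}(\psi(s))\,ds.
\]
Then $\omega$ is of class $C^2$, $\omega'>0$, $\varphi(\omega')=\psi$, and
\begin{equation}\label{eq:psi}
\psi'\le\psi'+\frac{N-1}R\,\psi=-\frac\psi R\le-M.
\end{equation}
Since $\varphi(\omega'(0))=C_\Omega M$, the proposition follows, on letting $y\to x$, from
\begin{equation}\label{eq:modulus}
u(x)-u(y)\le\omega(|x-y|)\qquad\text{for all }x,y\in\overline\Omega.
\end{equation}

Suppose that \eqref{eq:modulus} fails. Place the origin in $\Omega$ and, for small $\eps>0$, let $(x,y)=(x_\eps,y_\eps)$ be a maximum point in $\overline\Omega\times\overline\Omega$ of
\[
\Theta(x,y)=u(x)-u(y)-\omega(|x-y|)-\frac\eps2\big(|x|^2+|y|^2\big).
\]
The maximum stays above a positive constant as $\eps\to0$. By uniform continuity of $u$, so does $t=|x-y|$. Write $e=(x-y)/t$.

\smallskip
\emph{Step 1: both points lie in $\Omega$.}
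Let $\mathcal B=\mathcal N$. If $x\in\partial\Omega$, with outer normal $\nu$, then convexity gives $e\cdot\nu\ge0$ and $x\cdot\nu>0$. Hence
\[
\nabla_x\Theta\cdot\nu=-\omega'(t)\,e\cdot\nu-\eps\,x\cdot\nu<0,
\]
and $\Theta$ increases when $x$ moves inward. This is impossible.

Let $\mathcal B=\mathcal D$. If $x\in\partial\Omega$, take an exterior ball $B_R(z_0)$ touching at $x$. For $z\in\overline\Omega$ set $b(z)=\omega(s)$, where $s=|z-z_0|-R$; note that $0\le s\le|z-x|$. By \eqref{eq:psi},
\[
Qb=\psi'(s)+\frac{N-1}{R+s}\,\psi(s)\le-M<Q(-u)\qquad\text{in }\Omega.
\]
At an interior maximum of $-u-b$, the functions $-u$ and $b$ would have equal gradients and ordered Hessians, giving $Q(-u)\le Qb$. So the maximum is attained on $\partial\Omega$, where $-u-b\le0$. In particular $u(x)-u(y)=-u(y)\le b(y)\le\omega(t)$, contrary to $\Theta(x,y)>0$.

In both cases $y\in\Omega$ as well, by exchanging $(u,x,y)$ with $(-u,y,x)$.

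\smallskip
\emph{Step 2: the derivative tests.}
The first derivatives of $\Theta$ vanish at $(x,y)$, so
\begin{equation}\label{eq:first}
\nabla u(x)=\omega'(t)e+\eps x,\qquad\nabla u(y)=\omega'(t)e-\eps y.
\end{equation}
For the second derivatives we move the two points in opposite directions along $e$, and together in the remaining directions. Precisely, complete $e_1=e$ to an orthonormal basis $e_1,\dots,e_N$, and set
\[
\xi_i=A(\nabla u(x))^{1/2}e_i,\qquad\zeta_i=\pm A(\nabla u(y))^{1/2}e_i,
\]
with the minus sign for $i=1$ only. The second derivative of $\Theta$ in each direction $(\xi_i,\zeta_i)$ is nonpositive. Summing over $i$ gives
\[
Qu(x)-Qu(y)\le\sum_{i=1}^N L(\xi_i-\zeta_i)\cdot(\xi_i-\zeta_i)+O(\eps),
\]
where $L$ is the Hessian of $\omega(|\cdot|)$ at $x-y$. It satisfies $Le\cdot e=\omega''(t)$, and it remains bounded because $t$ stays away from $0$. By \eqref{eq:first} and the uniform continuity of $A^{1/2}$ on bounded sets, as $\eps\to0$,
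\[
\xi_1-\zeta_1=2\sqrt{\varphi'(\omega'(t))}\;e+o(1),\qquad\xi_i-\zeta_i=o(1)\quad(i\ge2).
\]
Therefore
\[
-2M<Qu(x)-Qu(y)\le4\varphi'(\omega'(t))\,\omega''(t)+o(1)=4\psi'(t)+o(1)\le-4M+o(1),
\]
a contradiction for small $\eps$.
\end{proof}

\subsection{Variational framework}\label{sec-variational}

Fix $(\lambda,\mu)\ne(0,0)$. With $T(s)=\max\{-d,\min\{s,d\}\}$, put
\[
g(x,s)=\lambda T(s)+\mu h(x,T(s)),\qquad G(x,s)=\int_0^sg(x,t)\,dt.
\]
By $(h_2)$, $g$ is odd in $s$ and positive for $s>0$. By $(h_1)$, there is $M$ with $|g|\le M-1$. We now choose $\tau\in[\frac12,1)$ such that
\begin{equation}\label{eq:tau}
\frac{\tau}{\sqrt{1-\tau^2}}\ge C_\Omega M,
\end{equation}
and define
\[
J(u)=\int_\Omega\big(F(\nabla u)-G(x,u)\big)\,dx,\qquad u\in X.
\]
This functional is even and vanishes at $0$. It is of class $C^1$, since $DF$ is Lipschitz and $g$ is bounded. Moreover,
\begin{equation}\label{eq:same}
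J(u)=I(u)\qquad\text{if }\|\nabla u\|_\infty\le\tau\text{ and }\|u\|_\infty\le d.
\end{equation}

\begin{proposition}\label{prop-solutions}
Every critical point $u\neq0$ of $J$ is a solution of \eqref{eq:problem} with energy $J(u)$. If $\mathcal B=\mathcal N$, it changes sign.
\end{proposition}

\begin{proof}
The function $u$ solves \eqref{eq:weak} with $f=g(\cdot,u)$. Proposition \ref{prop-gradient} and \eqref{eq:tau} give $\varphi(\|\nabla u\|_\infty)\le\varphi(\tau)$, so $\|\nabla u\|_\infty\le\tau<1$. If $\mathcal B=\mathcal D$, it follows that $|u|\le\operatorname{dist}(\cdot,\partial\Omega)\le d$. If $\mathcal B=\mathcal N$, testing with $1$ gives $\int_\Omega g(x,u)\,dx=0$, so $u$ changes sign. It thus vanishes somewhere in the convex set $\Omega$, and again $|u|\le d$. Hence neither truncation affects $u$.
\end{proof}

For $k\ge0$, let $E_k$ be spanned by $L^2$-orthonormal eigenfunctions for $\lambda_1^{\mathcal B},\dots,\lambda_k^{\mathcal B}$, together with the constants if $\mathcal B=\mathcal N$. By linear regularity, $E_k\subset C^1(\overline\Omega)$. Let $Z_k$ be the $L^2$-orthogonal complement of $E_k$ in $X$. For either boundary condition,
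\begin{equation}\label{eq:dim}
\dim E_j-\operatorname{codim}Z_k=j-k,
\end{equation}
and
\begin{equation}\label{eq:spectral}
\|\nabla u\|_2^2\le\lambda_k^{\mathcal B}\|u\|_2^2\quad\text{on }E_k,\qquad
\|\nabla u\|_2^2\ge\lambda_{k+1}^{\mathcal B}\|u\|_2^2\quad\text{on }Z_k.
\end{equation}
In particular, $\|\nabla u\|_2$ is an equivalent norm on each $Z_k$.

\begin{lemma}\label{lem-PS}
The functional $J$ is bounded below on $Z_0$ and satisfies the Palais--Smale condition on $X$.
\end{lemma}

\begin{proof}
On $Z_0$ we have $J(u)\ge\frac12\|\nabla u\|_2^2-M\|u\|_1\ge\frac12\|\nabla u\|_2^2-C\|\nabla u\|_2$, which proves the first claim.

Let $J'(u_n)\to0$. Write $u_n=v_n+m_n$ with $v_n\in Z_0$ and $m_n\in E_0$, so that $m_n$ is a constant, equal to $0$ if $\mathcal B=\mathcal D$. By \eqref{eq:convex},
\[
\|\nabla v_n\|_2^2\le J'(u_n)[v_n]+M\|v_n\|_1\le C\|\nabla v_n\|_2.
\]
Hence $(v_n)$ is bounded in $X$ and, after extraction, converges in $L^2$ and a.e. If $m_n\to\pm\infty$ along a subsequence, then $\mathcal B=\mathcal N$, and dominated convergence gives
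\[
-J'(u_n)[1]=\int_\Omega g(x,u_n)\,dx\to\pm\int_\Omega g(x,d)\,dx\ne0,
\]
which is impossible. So we may assume that $(u_n)$ is bounded in $X$ and converges in $L^2$. It then converges in $X$, because \eqref{eq:convex} yields
\[
\|\nabla u_n-\nabla u_i\|_2^2\le\big(J'(u_n)-J'(u_i)\big)[u_n-u_i]+2M\|u_n-u_i\|_1\to0\qquad(n,i\to\infty).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th-spectral}}\label{sec-3}

Here $\lambda>0$, so Section \ref{sec-variational} applies. As $E_k$ is finite-dimensional, every $u\in E_k$ with $\|u\|=r$ satisfies $\|u\|_\infty+\|\nabla u\|_\infty\le Cr$. We use \eqref{eq:same}, \eqref{eq:spectral}, $H\ge0$ and the inequality $1-\sqrt{1-t^2}\le\frac12t^2(1+t^2)$ on $[0,1]$. For small $r$, they give
\[
J(u)=I(u)\le\tfrac12\Big((1+C^2r^2)\lambda_k^{\mathcal B}-\lambda\Big)\|u\|_2^2<0
\]
for all such $u$. By Lemma \ref{lem-PS} and \eqref{eq:dim}, Lemma \ref{lem-count}(a) with $E=E_k$ and $Z=Z_0$ provides $k$ pairs of critical points at negative levels. By Proposition \ref{prop-solutions} they are solutions of negative energy, and they change sign if $\mathcal B=\mathcal N$.

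If $\mathcal B=\mathcal D$, then $Z_0=X$. Being bounded below and satisfying the Palais--Smale condition, $J$ attains its infimum, which is negative, at some $u$. Since $J(|u|)=J(u)$, the functions $\pm|u|$ are minimizers too. They form a pair of constant-sign solutions of negative energy, which we may take as one of the $k$ pairs. \qed

\section{Proof of Theorem \ref{th-mularge}}\label{sec-4}

Choose $r>0$ so small that $\|u\|_\infty\le d$ and $\|\nabla u\|_\infty\le\frac12$ on the sphere $S=\{u\in E_j:\|u\|=r\}$. By $(h_1)$ and $(h_2)$, the map $u\mapsto\int_\Omega H(x,u)\,dx$ is continuous and positive on the compact set $S$. Let $\beta>0$ be its minimum, and put
\[
\mu_j^\star=|\Omega|/\beta.
\]
This number does not involve $\lambda$, $\mu$ or $\tau$. Fix $\mu>\mu_j^\star$ and define $J$ as in Section \ref{sec-variational}. Since $\tau\ge\frac12$, \eqref{eq:same} gives
\[
J=I\le|\Omega|-\mu\beta<0\qquad\text{on }S.
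\]
Lemma \ref{lem-count}(a), with $E=E_j$ and $Z=Z_0$, provides $j$ pairs of critical points at negative levels.

Suppose that $j>k$. Fix $\lambda'\in(\lambda,\lambda_{k+1}^{\mathcal B})$ and an exponent $q>2$ such that $X$ embeds in $L^q(\Omega)$. By $(h_3)$ for small $|s|$, and by $G(x,s)\le M|s|$ for the remaining values,
\[
G(x,s)\le\frac{\lambda'}2s^2+C|s|^q\qquad\text{for a.e.\ $x$ and all $s$.}
\]
With \eqref{eq:convex} and \eqref{eq:spectral}, this gives
\[
J(u)\ge\frac12\Big(1-\frac{\lambda'}{\lambda_{k+1}^{\mathcal B}}\Big)\|\nabla u\|_2^2-C\|u\|_q^q\ge c\|u\|^2-C'\|u\|^q\qquad\text{for }u\in Z_k,
\]
where $c>0$. The right-hand side is a positive constant on $\|u\|=\rho$ if $\rho\in(0,r)$ is small. Lemma \ref{lem-count}(b), with $E=E_j$ and $Z=Z_k$, provides $j-k$ pairs of critical points at positive levels.

By Proposition \ref{prop-solutions}, these $2j-k$ pairs are solutions whose energies have the stated signs, and they change sign if $\mathcal B=\mathcal N$. If $\mathcal B=\mathcal D$, a nonnegative minimizer of $J$ gives the constant-sign pair, as in Section \ref{sec-3}. \qed

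\end{document}
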